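# Background knowledge under latent confounding: NP-completeness and a sharp threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Without latent variables, Meek's rules derive every edge orientation that follows from a Markov equivalence class and given edge orientations. The analogous problem for partial ancestral graphs (PAGs) has been open for about twenty years. We determine its complexity.

Deciding whether three given arrowheads are consistent with a PAG is NP-complete. Hence no system of efficiently checkable orientation rules is sound and complete unless NP = coNP. With such knowledge, deciding whether a total effect is identified is coNP-hard.

In contrast, we give a complete polynomial-time algorithm for any number of statements "u causes v" together with arbitrary tiers. Consistency remains polynomial after adding one statement "u does not cause v", and is NP-complete after adding two. Finally, counting and sampling Markov equivalent ancestral graphs are intractable even without background knowledge.

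## 1. Introduction

Guo and Perković [8] enumerate the distinct possible total effects in a Markov equivalence class of DAGs. Their algorithm repeatedly orients an edge and derives all consequences by Meek's rules [11]. They ask whether the approach extends to latent variables. The first obstacle they name is that it is not known how to incorporate edge orientations into a PAG.

### The problem

A PAG 𝒫 represents a Markov equivalence class of maximal ancestral graphs (MAGs), called its *members*. We allow latent confounding but no selection bias. *Knowledge* K is a list of statements of three kinds:

- **positive:** u ∈ An(v), that is, u is an ancestor (a cause) of v;
- **negative:** u ∉ An(v);
- **tier:** the set A is ancestral, that is, An(A) = A.

For adjacent u and v, a positive statement is the edge u→v, and a negative statement is an arrowhead at u. A temporal ordering is a nested family of tier statements. We also allow families that are not nested.

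CONSISTENCY asks whether some member satisfies K. IMPLICATION asks whether all members satisfying K have a given edge mark. Solving IMPLICATION for every mark gives the maximally oriented PAG.

### Previous results

For DAGs both problems are polynomial, for edge orientations [11] and for arbitrary positive and negative statements [7]. For MAGs, Zhang's rules are complete when there is no knowledge [24]. The problem with knowledge goes back to Zhang and Spirtes in 2005 (see [4, §4]). The best results known to us are these.

- Borboudakis and Tsamardinos [4] give a complete exponential-time search.
- Complete rules exist for tiers without cross-tier confounding [2], and for *local* knowledge, which specifies all marks at a vertex [20].
- Venkateswaran and Perković [19] and Wang, Tao and Zhou [21] give further sound rules. Those of [19] are proved complete in several special settings.
- Wang, Du and Zhou [22] give locally complete rules and list all members with polynomial delay. They also give counterexamples to the general completeness of the rules then known.
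- Bang and Didelez [3] note that completeness is open even for general tiers.

### New results

**Theorem 1.** CONSISTENCY is NP-complete in each of the following cases:

- (a) K consists of three arrowheads and nothing else;
- (b) K consists of two arrowheads and positive statements;
- (c) K consists of arrowheads, 𝒫 has bounded degree, and some member of 𝒫 is a DAG.

IMPLICATION is coNP-complete when K consists of two arrowheads, and also when K consists of one arrowhead and positive statements. Both hold even if K is promised to be consistent.

**Theorem 2.** Let K consist of positive and tier statements. In polynomial time one can decide CONSISTENCY and, if K is consistent, construct a member satisfying it. One can also find every relation u ∈ An(v) or u ∉ An(v) that holds in all such members.

Let k be the number of negative statements, with positive and tier statements unrestricted. The two theorems give the full classification:

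| | k = 0 | k = 1 | k ≥ 2 |
|---|---|---|---|
| CONSISTENCY | P | P | NP-complete |
| IMPLICATION | P | coNP-complete | coNP-complete |

Call a system of orientation rules *checkable* if each application can be verified in polynomial time from 𝒫, the current graph, and a witness of polynomial size. This covers rules that look for paths or subgraphs with efficiently testable properties, even if those subgraphs are large or hard to find.

**Corollary 3.** Unless NP = coNP, no checkable rule system is sound and complete for consistent edge-mark knowledge, even when that knowledge is just two arrowheads.

Identification of total effects is solved for DAG classes with background knowledge [14], and for PAGs without it [9]. The combination is intractable.

**Corollary 4.** Given a PAG, three arrowheads consistent with it, and two vertices X and Y, it is coNP-hard to decide whether the total effect of X on Y is identified. Unless P = NP, the distinct possible effects cannot be listed in time polynomial in the input size and the number of distinct effects.

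Markov equivalent DAGs can be counted and sampled in polynomial time [23]. This also fails for MAGs.

**Theorem 5.** Counting the members of an N-vertex PAG is #P-complete. For every fixed ε > 0, approximating their number within a factor 2^(N^(1−ε)) is NP-hard. Unless NP = RP, no polynomial-time algorithm samples members within total variation distance 1/4 of uniform.

## 2. Preliminaries

Mixed graphs have edges → and ↔, with at most one edge per pair of vertices. The symbol ∗ stands for any mark. Every vertex is its own ancestor. We write Pa(v) for the parents of v, and Pa[v] = Pa(v) ∪ {v}.

A mixed graph is *ancestral* if u ∈ An(v) implies u→v whenever u and v are adjacent. A *collider path* is a path with at least one interior vertex, on which every interior vertex has two arrowheads. A collider path with nonadjacent endpoints is:

- *minimal* if no proper subsequence with the same endpoints is a collider path;
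- *inducing* if every interior vertex is an ancestor of an endpoint.

A *MAG* is an ancestral graph with no inducing path [16]. MAGs are *equivalent* if they have the same m-separations.

A path ⟨a,b,c⟩ is *unshielded* if a and c are nonadjacent. A path ⟨a,q₁,…,qₘ,b,c⟩ with m ≥ 1 is *discriminating for b* if a and c are nonadjacent and every qᵢ is both a collider on the path and a parent of c.

The PAG shows the *invariant* marks, those shared by all members, and has circles elsewhere. Its edges are →, ↔, ∘→ and ∘–∘.

We use the following published facts.

- **(F1)** [17] Two MAGs are equivalent if and only if they have the same adjacencies and unshielded colliders, and on every path that is discriminating for b in both, b is a collider in both or in neither.
- **(F2)** [26] Two MAGs are equivalent if and only if they have the same adjacencies and the same minimal collider paths.
- **(F3)** [24, Lemma A.1] If a PAG contains a ∗→ b ∘–∗ c, then it contains a ∗→ c.
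- **(F4)** [24, Theorem 2] Replacing each ∘→ by → and orienting the ∘–∘ edges acyclically without unshielded colliders gives a member.
- **(F5)** [25, Lemma 1] Replacing u→v by u↔v in a MAG gives an equivalent MAG if (i) there is no other directed path from u to v; (ii) c→u implies c→v, and c↔u implies c ∗→ v; and (iii) no discriminating path for u ends at v.
- **(F6)** Recognizing MAGs, testing their equivalence, and computing the PAG of a MAG take polynomial time [1, 5, 16, 24].

By (F4) and (F6), a class may be given either by its PAG or by a member. They also show that CONSISTENCY is in NP and IMPLICATION is in coNP. From (F1) we get:

**(N)** If ⟨a,b,c⟩ is an unshielded noncollider in one member, then every member contains b→a or b→c.

Call a mixed graph *layered* if its vertices have levels such that directed edges go strictly upward and bidirected edges stay within a level. A layered graph is clearly ancestral. On a collider path, all interior vertices share one level and the endpoints are no higher, so the path is not inducing. Thus every layered graph is a MAG.

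## 3. Changing many edges at once

Let G be a MAG and F a set of its directed edges. Call two vertices *linked* if they are joined by an edge of F or by a bidirected edge of G. Call F *safe* if every edge u→v in F satisfies:

- **(S1)** Pa(u) ⊆ Pa(v);
- **(S2)** every vertex other than v that is linked to u is also linked to v.

For a vertex set U, let δ(U) be the set of directed edges of G that leave U.

**Lemma 6.** Suppose B = δ(U₁) ∪ … ∪ δ(Uᵣ) is contained in a safe set F. Let G′ be obtained from G by making every edge of B bidirected. Then G′ is a MAG equivalent to G. In G′, no vertex of Uᵢ is an ancestor of a vertex outside Uᵢ.

*Proof.* Directed paths of G′ are directed paths of G that never leave any Uᵢ. This proves the last assertion. Since G is ancestral, it also shows that G′ is ancestral.

*Claim: every collider path of G′ with nonadjacent endpoints a, b has a subsequence from a to b that is a collider path of G.*

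Call a path from a to b *good* if consecutive interior vertices are linked, and each endpoint is either linked to its neighbour or a parent of it in G. The given path is good.

Suppose a good path has an interior vertex u whose path neighbours are v and w, with u→v in F. If w is linked to u, then w is linked to v by (S2). Otherwise w is an endpoint and a parent of u, so w is a parent of v by (S1). In both cases v and w are adjacent, so they are not both endpoints, and deleting u leaves a good path.

Repeat until no such u remains. Then each path edge at an interior vertex is, in G, bidirected or directed into that vertex. This proves the claim.

By the claim, an inducing path of G′ would give an inducing path of G. So G′ is a MAG. Every collider path of G is also a collider path of G′. Together with the claim, this shows that G and G′ have the same minimal collider paths. Now apply (F2). ∎

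## 4. Proof of Theorem 1

### 4.1 Three arrowheads

Call a 3-CNF formula *tripartite* if its variables fall into three classes and every clause has one literal from each class. Satisfiability of such formulas is NP-complete. To see this, replace each variable x of a 3-CNF formula by copies x₁, x₂, x₃, and use the j-th copy in the j-th position of each clause. Then force the copies to agree by adding, with indices modulo 3,

(¬xᵢ ∨ xᵢ₊₁ ∨ xᵢ₊₂) and (¬xᵢ ∨ xᵢ₊₁ ∨ ¬xᵢ₊₂).

Let Φ be tripartite, and let Lᵢ be the set of all literals of variables in class i. For a clause C, write Cᵢ for its literal in Lᵢ.

**Construction.** The graph G has vertices sᵢ and zᵢ for i = 1,2,3, one vertex for each literal, and vertices y_C, h_C, w_C for each clause. Let 𝒴, ℋ, 𝒲 denote these last three families.

Join two literals of the same class by ↔ unless they are complementary. Join every two vertices of ℋ by ↔. The directed edges are as follows.

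| Vertex | Parents |
|---|---|
| sᵢ | none |
| ℓ ∈ Lᵢ | sᵢ |
| y_C | C₁, C₂ |
| h_C | s₁, all of L₁, C₂, y_C |
| w_C | h_C, C₃ |
| z₂ | s₂ and all of L₁ ∪ L₂ ∪ 𝒴 |
| z₃ | s₃ and all of L₃ ∪ ℋ ∪ 𝒲 |
| z₁ | every vertex except z₁ and z₃ |

The rows serve as levels, so G is a MAG. Let 𝒫 be its PAG and let

K = { s₁ ∉ An(z₁), s₂ ∉ An(z₂), s₃ ∉ An(z₃) }.

Since sᵢ and zᵢ are adjacent, K consists of three arrowheads.

**If K is consistent, then Φ is satisfiable.** Take a member satisfying K. For each variable x in class i, the path ⟨x,sᵢ,¬x⟩ is an unshielded noncollider of G. By (N), at least one of the two literals is a child of sᵢ in the member. Choose such a literal and make it false.

Suppose all three literals of a clause C are false. Apply (N) to ⟨s₁,C₁,y_C⟩, ⟨s₂,C₂,y_C⟩ and ⟨s₃,C₃,w_C⟩. This gives

s₁→C₁→y_C, s₂→C₂→y_C, s₃→C₃→w_C.

Since s₂ ∉ An(z₂), the edge y_C→z₂ is impossible. So (N) for ⟨z₂,y_C,h_C⟩ gives y_C→h_C. Then (N) for ⟨y_C,h_C,w_C⟩ gives h_C→w_C.

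Thus w_C is a descendant of both s₁ and s₃. By (N) for ⟨z₁,w_C,z₃⟩, it is a parent of z₁ or of z₃. Either case contradicts K.

**If Φ is satisfiable, then K is consistent.** Fix a truth assignment, not yet assumed to satisfy Φ. Let F consist of the edges u→v with u ∈ T(v), where

- T(ℓ) = {sᵢ} for each true literal ℓ ∈ Lᵢ;
- T(h_C) = {s₁} ∪ L₁, together with y_C if C₂ is true;
- T(z₂) = {s₂} ∪ L₂ ∪ {y_C : C₂ false};
- T(z₃) = {s₃} ∪ L₃ ∪ {w_C : C₃ false};
- T(z₁) = Pa(z₁) ∖ T(z₃);

and T is empty elsewhere. Condition (S1) can be read from the table. We check (S2).

- *Edges into z₁ or z₃.* No link leaves T(z₃) ∪ {z₃}, and the complement of this set is T(z₁) ∪ {z₁}. Each of z₁ and z₃ is linked to every other vertex of its part.
- *Edges y_C→h_C and y_C→z₂.* The vertex y_C is linked only to z₁ and to exactly one of h_C and z₂. Both h_C and z₂ are linked to z₁.
- *Other edges into h_C.* A vertex of {s₁} ∪ L₁ has links only within {s₁,z₁} ∪ L₁ ∪ ℋ. The vertex h_C is linked to every other vertex of that set.
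- *Other edges into z₂.* The same argument applies with the set {s₂,z₁,z₂} ∪ L₂.
- *Edges sᵢ→ℓ.* A vertex linked to sᵢ is either a true literal of Lᵢ or is linked to all of Lᵢ. True literals of Lᵢ are pairwise linked.

So F is safe. Let Lᵢ⁰ be the set of false literals in Lᵢ, and put

- U₁ = {s₁,z₂,z₃} ∪ L₁⁰ ∪ {y_C : C₁ false} ∪ {h_C, w_C : C₁ and C₂ false};
- U₂ = {s₂,z₁,z₃} ∪ L₂⁰ ∪ {y_C : C₂ false} ∪ ℋ ∪ 𝒲;
- U₃ = {s₃,z₁} ∪ L₃⁰ ∪ {w_C : C₃ false}.

For i = 2,3, every edge of δ(Uᵢ) goes from sᵢ to a true literal or from T(zᵢ) to zᵢ. Hence δ(U₂) ∪ δ(U₃) ⊆ F for every assignment.

The edges of δ(U₁) are of four kinds:

1. from s₁ to a true literal;
2. from {s₁} ∪ L₁⁰ to ℋ;
3. y_C→h_C with C₁ false and C₂ true;
4. from U₁ ∖ {z₃} to z₁.

All of these lie in F, except an edge w_C→z₁ for which C₁, C₂ and C₃ are all false. So δ(U₁) ⊆ F whenever the assignment satisfies Φ. We have sᵢ ∈ Uᵢ and zᵢ ∉ Uᵢ, so Lemma 6 gives a member satisfying K. This proves (a).

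**Implication.** Let K′ = {s₂ ∉ An(z₂), s₃ ∉ An(z₃)}. Lemma 6 with U₂, U₃ and any assignment shows that K′ is consistent. It implies the edge s₁→z₁ exactly when K is inconsistent, that is, when Φ is unsatisfiable.

### 4.2 Two arrowheads with positive statements

Take a 3-CNF formula with at least two variables. Use vertices s₁, s₂, z₁, z₂, vertices ℓ¹, ℓ², g_ℓ for each literal ℓ, and a vertex v_C for each clause. For i = 1,2, put ℓⁱ↔mⁱ whenever ℓ and m are literals of different variables. Set

Pa(ℓⁱ) = {sᵢ}, Pa(g_ℓ) = {ℓ¹,ℓ²}, Pa(v_C) = {ℓ¹ : ℓ ∈ C}.

The parents of zᵢ are sᵢ and all the vertices ℓ¹, ℓ², g_ℓ. The graph is layered. Let K consist of s₁ ∉ An(z₁), s₂ ∉ An(z₂), and s₁ ∈ An(v_C) for every clause C.

Every member contains ℓⁱ→g_ℓ. Indeed, for a literal m of another variable, ⟨mⁱ,ℓⁱ,(¬m)ⁱ⟩ is an unshielded collider and ⟨mⁱ,ℓⁱ,g_ℓ⟩ is an unshielded noncollider.

Suppose a member satisfies K. For each variable, make false one of its literals ℓ with s₂→ℓ²; one exists by (N). Since s₁ ∈ An(v_C), each clause C contains a literal ℓ with s₁ ∈ An(ℓ¹). If this ℓ were false, g_ℓ would be a descendant of both s₁ and s₂. By (N), g_ℓ is a parent of z₁ or z₂, which contradicts K. So the formula is satisfied.

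Conversely, given an assignment, put

- U₁ = {s₁,z₂} ∪ {ℓ¹, g_ℓ : ℓ true} ∪ {v_C : C a clause};
- U₂ = {s₂,z₁} ∪ {ℓ², g_ℓ : ℓ false}.

The set δ(Uᵢ) consists of the edges sᵢ→ℓⁱ with ℓⁱ ∉ Uᵢ and the edges from Uᵢ into zᵢ. Let F consist of δ(U₁), δ(U₂) and all edges ℓⁱ→zᵢ.

Condition (S1) is immediate. The vertex zᵢ is linked to every other vertex of its connected component under links, and the vertices linked to sᵢ are pairwise linked. So (S2) holds.

Lemma 6 gives a member satisfying both negative statements. This member keeps the path s₁→ℓ¹→v_C for every true ℓ ∈ C. It therefore satisfies K if the assignment satisfies the formula. This proves (b).

Lemma 6 with U₂ alone shows that K without the statement s₁ ∉ An(z₁) is always consistent. That knowledge implies s₁→z₁ exactly when the formula is unsatisfiable. This proves the remaining claim about IMPLICATION.

### 4.3 Bounded degree

Satisfiability is NP-complete when every clause has three distinct variables and every variable occurs at most four times [18]. Take such a formula.

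For each occurrence o = (C,j), with j = 1,2,3, create vertices r_o, a_o, b_o, x_o, e_o, c_o. For each pair {o,o′} of complementary occurrences, create a vertex y_{oo′}. Write o⁻ = (C,j−1), and omit terms involving o⁻ when j = 1. Define G by

- Pa(r_o) = ∅ and Pa(a_o) = Pa(b_o) = {r_o};
- Pa(y_{oo′}) = {b_o, b_{o′}};
- Pa(x_o) = {a_o, c_{o⁻}};
- Pa(e_o) = {r_o, b_o} ∪ Pa[x_o] ∪ ⋃_{o′} Pa[y_{oo′}];
- Pa(c_o) = Pa[x_o] ∪ Pa[c_{o⁻}] ∪ Pa[e_{o⁻}].

Within one clause we abbreviate x_{(C,j)} to xⱼ, and likewise for e and c. Every edge out of an x-, e- or c-vertex stays within its clause and goes forward in the list x₁,e₁,c₁,x₂,e₂,c₂,x₃,e₃,c₃. So G is a DAG, and the bound on occurrences bounds its degree.

Let K say r_o ∉ An(e_o) for every occurrence, and x₁ ∉ An(c₃) for every clause. All of these are arrowheads.

Suppose a member satisfies K. Call o *selected* if x_o→e_o in that member. If a clause had no selected occurrence, (N) would give xⱼ→cⱼ for all j, and then cⱼ→xⱼ₊₁ for j = 1,2. This contradicts x₁ ∉ An(c₃).

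Let o be selected. Then r_o→a_o is impossible, since (N) would give r_o→a_o→x_o→e_o. So (N) gives r_o→b_o→y_{oo′}, and hence y_{oo′}→e_o is impossible. By (N), y_{oo′} is a parent of e_o or of e_{o′}. So complementary occurrences are never both selected. Making the selected literals true satisfies the formula.

Conversely, take a satisfying assignment and select one true occurrence in each clause. Define a partial map φ as follows.

- For every o: a_o, b_o ↦ e_o and e_{o⁻}, c_{o⁻} ↦ c_o.
- For selected o: r_o ↦ a_o, x_o ↦ c_o, and every y_{oo′} ↦ e_o.
- For unselected o: r_o ↦ b_o and x_o ↦ e_o.

This is well defined, because complementary occurrences are not both selected. In every case Pa[u] ⊆ Pa(φ(u)). So F = {u→φᵐ(u) : m ≥ 1} is a set of edges satisfying (S1). If u→v is in F and w is linked to u, then v and w lie on the forward orbit of u or on that of w. This gives (S2).

Put N_o = {r_o,b_o} ∪ {y_{oo′} : all o′} if o is selected, and N_o = {r_o,a_o,x_o} otherwise. Let U_o consist of N_o and all non-ancestors of e_o in G. Then δ(U_o) consists of r_o→φ(r_o) and the edges from N_o to e_o. Indeed, let o = (C,j). Any other edge leaving N_o enters some c_{(C,l)} with l ≥ j, or an e- or c-vertex of another clause, and none of these is an ancestor of e_o. So δ(U_o) ⊆ F.

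For a clause C with selected position t, put

U_C = {xⱼ, eⱼ : j ≤ t} ∪ {cⱼ : j < t}.

Each edge leaving U_C goes to some cₗ with l ≥ t, and this cₗ lies on the φ-orbit of the edge's tail. So δ(U_C) ⊆ F.

Lemma 6, applied to all the sets U_o and U_C, gives a member satisfying K. This completes the proof of Theorem 1. ∎

## 5. Orientation rules and causal effects

*Proof of Corollary 3.* Each rule application removes a circle, so derivations have polynomial length. In a sound, complete and checkable system, every implied mark therefore has a polynomial certificate. Applied to K′ and the edge s₁→z₁ of §4.1, this puts unsatisfiability in NP. ∎

The effect of X on Y is *identified* from (𝒫,K) if it is determined by the observed distribution, across all latent-variable causal DAGs whose MAG is a member satisfying K.

*Proof of Corollary 4.* Let Ψ be a 3-CNF formula. Add a new variable t as a literal to every clause. Split each resulting clause (a∨b∨c∨t) into (a∨b∨u) and (¬u∨c∨t), with u a fresh variable. Make the result tripartite, and now write t for the first copy of t.

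The resulting formula Φ always has a satisfying assignment with t true. It has one with t false if and only if Ψ is satisfiable. Apply §4.1 to Φ, and take X = s₁ and Y = t. The knowledge K is consistent.

Suppose Ψ is unsatisfiable. If a member satisfying K contained s₁→t, the first half of §4.1 would let us choose t false, which is impossible. So X is never an ancestor of Y. The effect is identified, and p(y | do(x)) = p(y) is the only possible effect.

Suppose Ψ is satisfiable. The member built in §4.1 contains s₁→t when t is false, and s₁↔t when t is true. So both edges occur. Replace each bidirected edge of these two members by a latent common parent. This gives two DAGs whose MAGs are those members [16].

On these DAGs take linear Gaussian models in which only the edges representing the X–Y edge have nonzero coefficients. Choose all observed variances to be 1 and Cov(X,Y) = 1/2. The observed distributions agree, but E[Y | do(x)] is x/2 in one model and 0 in the other. So the effect is not identified.

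Finally, suppose there were a listing algorithm with the stated running time. Run it for the time allowed for a list of length one. It halts with the single answer "no effect" if and only if Ψ is unsatisfiable. ∎

## 6. Proof of Theorem 2

### 6.1 The causal orders of a class

Write u ⇀ v if u→v occurs in some member. Equivalently, u and v are adjacent and 𝒫 has no arrowhead at u on their edge.

For a linear order π of the vertices, define a mixed graph M_π with the adjacencies of 𝒫. Put u→v if u ⇀ v and u precedes v. Make every other edge bidirected.

A *requirement* is a pair (u,S) of a vertex and a vertex set. An order satisfies it if u precedes at least one vertex of S. The *structural requirements* of 𝒫 are:

- (u,{v}) for each edge u→v of 𝒫;
- (u,{a,b}) for each unshielded path a ∗–∘ u ∘–∗ b of 𝒫.

**Lemma 7.** An order π is a topological order of some member if and only if it satisfies the structural requirements. In that case M_π is a member.

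*Proof.* Necessity follows from (N). Conversely, call an order *admissible* if it satisfies the structural requirements, and let π be admissible.

Replace each ∘→ by → and orient the ∘–∘ edges according to π. By admissibility and (F4), the result is a member. Let σ₀ be a topological order of it. Then σ₀ is admissible, and this member equals M_{σ₀}.

Transform σ₀ into π as follows. Take the last vertex u of π that has not yet been placed, and move it rightward by adjacent swaps to its final position. Repeat.

Every intermediate order is admissible. The moving vertex u still precedes all its successors in π, and the other vertices only gain successors. Also, each swap puts a pair into its π-order, so no pair is swapped twice.

Consider a swap in an order σ, where u immediately precedes v. Assume inductively that G = M_σ is a member. The orders σ₀ and π agree on pairs joined by → or ∘–∘ in 𝒫, and σ₀ follows the direction of every ∘→ edge. So the swap changes M_σ only if u ∘→ v is in 𝒫. In that case it replaces u→v by u↔v, and we verify the conditions of (F5). The definition of M_σ gives:

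(†) If q precedes t in σ, then an arrowhead of G at q on the edge qt is invariant.

*Condition (i)* holds because u and v are consecutive in a topological order of G.

*Condition (ii).* Let c ∗→ u be in G. If this arrowhead is invariant, (F3) gives c ∗→ v. Otherwise the mark is a circle in 𝒫, and c precedes u by (†). After the swap both c and v precede u, so admissibility forces them to be adjacent. As c precedes v, we again have c ∗→ v in G. If moreover c→u, then c→v because G is ancestral.

*Condition (iii).* Suppose it fails, and take a shortest discriminating path ⟨a,q₁,…,qₘ,u,v⟩. Let p = ⟨a,q₁,…,qₘ,u⟩. No proper subsequence of p from a to u is a collider path, since it would give a shorter discriminating path.

Each qᵢ is a parent of v, so it precedes u. If a and u are adjacent, then u→a by condition (ii), since a and v are nonadjacent. Then a also follows every qᵢ, and (†) gives:

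(‡) If a and u are adjacent, the arrowheads at q₁ from a and at qₘ from u are invariant.

We claim that both arrowheads on p at each qᵢ are invariant. If the two path neighbours of qᵢ are nonadjacent, this follows from (F1). If they are adjacent and m = 1, it follows from (‡).

In the remaining case, deleting qᵢ from p does not leave a collider path. So its neighbours can be named s and t in such a way that s is interior to p and s→t. It suffices to show that the arrowhead at qᵢ from t is invariant. A circle at qᵢ on the edge to s would then give t ∗→ s by (F3), contradicting s→t.

Walk along p from s, away from t. Stop at the first vertex r that is an endpoint of p or is not a parent of t. There are two cases.

- *r and t are nonadjacent.* The subpath from r to t contains a minimal collider path from r to t as a subsequence. The neighbour of t on that path is not a parent of t, so it is qᵢ. By (F2), the arrowhead at qᵢ from t is invariant.
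- *r and t are adjacent.* The previous vertex r′ of the walk satisfies r ∗→ r′→t. Since G is ancestral, r ∗→ t. If r is interior to p, it is not a parent of t, so r↔t. Jumping from r to t would therefore shorten p to a collider path, unless {r,t} = {a,u}. In that event (‡) applies.

This proves the claim.

Now consider any member. By the claim and (N), it contains q₁→v. Suppose it contains q₁→v, …, qᵢ₋₁→v. Then ⟨a,q₁,…,qᵢ,v⟩ is discriminating for qᵢ both in this member and in G. By (F1), qᵢ is a noncollider on it, so qᵢ→v.

Hence the whole path is discriminating in the member, and u is a noncollider on it by (F1). So u→v or u→qₘ→v, and in both cases u→v. Thus the tail at u is invariant, contradicting u ∘→ v.

Every swap therefore yields a member, and M_π is a member. ∎

### 6.2 Positive statements

The following encoding parallels the direct causal clauses used for DAGs in [7]. For u ≠ v, consider walks

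u = v₀ ⇀ v₁ ⇀ … ⇀ vₘ = v

in which vᵢ₋₁ and vᵢ₊₁ are always distinct and nonadjacent. Let S(u,v) be the set of vertices v₁ of such walks. It can be computed by a graph search on ordered edges.

In any member, u ∈ An(v) if and only if u has a child in S(u,v). In one direction, a shortest directed path in an ancestral graph is such a walk. In the other, every consecutive triple of such a walk is an unshielded noncollider in some member, because vᵢ ⇀ vᵢ₊₁. So (N) propagates u→v₁ along the walk.

Suppose K has only positive statements. For each statement u ∈ An(v), add (u,S(u,v)) to the structural requirements. We then have two facts.

- **(A)** In a member satisfying K, every requirement (u,S) has a child of u in S.
- **(B)** If π satisfies all requirements, then M_π is a member satisfying K.

Such requirements can be solved greedily, as in DAG extension [6] and AND/OR scheduling [12]. Given a vertex set Z, start with R equal to the set of all vertices. While some u ∈ R ∖ Z has S ⊄ R for each of its requirements (u,S), delete u from R. Call the final set cl(Z).

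**Lemma 8.** K is consistent if and only if cl(∅) = ∅. If K is consistent, then cl(Z) ⊆ An_M(Z) for every member M satisfying K. Equality holds for one such member, which can be found in polynomial time.

*Proof.* Let M satisfy K. Suppose cl(Z) ∖ An_M(Z) is nonempty, and let u be its last vertex in a topological order of M. A child of u is later than u and is not in An_M(Z), so it lies outside cl(Z). By (A), u could still be deleted, a contradiction. So cl(Z) ⊆ An_M(Z), whatever choices the procedure makes. In particular, cl(∅) = ∅.

Conversely, if every vertex is deleted, the reverse deletion order satisfies all requirements. Then K is consistent by (B).

Finally, let K be consistent. After reaching cl(Z), continue deleting without protecting Z. This is a valid run for the empty set, so it deletes every vertex. The reverse deletion order π has cl(Z) as an initial segment. Hence all ancestors of Z in M_π lie in cl(Z). ∎

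It follows that K implies u ∈ An(v) exactly when u ∈ cl({v}). It implies u ∉ An(v) exactly when adding the positive statement u ∈ An(v) makes it inconsistent. This proves Theorem 2 when there are no tier statements.

### 6.3 Tiers

We remove tier statements with auxiliary vertices, in the spirit of context variables [13]. Suppose A is ancestral in a MAG M. Form M⁺ by adding a vertex s with s→v for every v ∉ A.

The graph M⁺ is a MAG. The vertex s is never a collider, so a new inducing path would run from s to a vertex of A. Its second vertex would lie outside A and be an ancestor of A, which is impossible.

**Lemma 9.** Let A be ancestral in a MAG M₁. The MAGs equivalent to M₁⁺ that contain all the edges s→v for v ∉ A are exactly the graphs M⁺ with M equivalent to M₁ and A ancestral in M.

*Proof.* For such an M, we check (F1) for M⁺ and M₁⁺. The new unshielded triples are the noncolliders v←s→v′ and the colliders s→v ←∗ a with a ∈ A. They are the same in both graphs.

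A discriminating path cannot start at s, since its last vertex would lie in A and have a parent outside A. The only other possible position for s is as the discriminated vertex, and there it is a noncollider in both graphs. So M⁺ and M₁⁺ are equivalent.

Conversely, take a MAG equivalent to M₁⁺ that contains all the edges s→v, and delete s. The remaining graph M is a MAG, and it is equivalent to M₁ by (F1). The unshielded colliders s→v ←∗ a show that no directed edge enters A from outside. So A is ancestral in M. ∎

Now process the tier statements one at a time. For the next set A, apply Lemma 8 to the current PAG and positive statements. If these are inconsistent, or if cl(A) ≠ A, then K is inconsistent. Otherwise Lemma 8 gives a member M₁ in which A is ancestral. In that case:

1. replace the PAG by the PAG of M₁⁺;
2. add the positive statements s→v for v ∉ A;
3. add s to each remaining tier set.

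By Lemma 9, the map M ↦ M⁺ is a bijection between the solutions of the old and new instances. It preserves ancestry among the old vertices. Each step adds one vertex and removes one tier statement, so §6.2 applies after polynomially many steps. This proves Theorem 2. ∎

The entry for CONSISTENCY with k = 1 follows. Knowledge K together with u ∉ An(v) is consistent exactly when K is consistent and does not imply u ∈ An(v).

## 7. Proof of Theorem 5

Let Γ be an undirected graph with vertex set V, where |V| = n. Make its edges bidirected. Add a vertex s with s→v for all v ∈ V, and for each v a new vertex p_v with p_v→v. The result is layered, hence a MAG.

Every other edge at v forms an unshielded collider with p_v→v. So all marks at vertices of V are invariant arrowheads. A member is therefore determined by the sets

Q = {v : s↔v} and R = {v : p_v↔v}.

By (N), Q is a clique of Γ. Conversely, let Q be any clique and R any subset of V. The edges to be changed form the set

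δ({s} ∪ (V∖Q)) ∪ ⋃_{v∈R} δ({p_v}).

This set is safe. Its tails have no parents, s is linked only to the clique Q, and p_v is linked only to v. By Lemma 6, the class has exactly 2ⁿκ(Γ) members, where κ(Γ) counts all cliques, including the empty one. Computing κ is #P-complete [15], and membership in #P follows from (F6).

For the remaining claims we use the standard amplification idea of [10]. Replace each vertex of Γ by t mutually adjacent copies, giving a graph Γ_t and a PAG with N = 2nt+1 vertices. Put b = 2ᵗ−1, and let ω be the clique number of Γ. Exactly b^|Q| cliques of Γ_t project onto a given clique Q of Γ. Hence

b^ω ≤ κ(Γ_t) ≤ 2ⁿ b^ω.

Choose t polynomial in n with t−1 > n + 2N^(1−ε). Then an approximation within a factor 2^(N^(1−ε)) determines ω, which is NP-hard.

For sampling, take t = n+3. In a uniform member, the clique joined to s by bidirected edges projects onto a maximum clique of Γ with probability at least 1 − 2ⁿ/b ≥ 3/4. A sampler within distance 1/4 of uniform would find a maximum clique with probability at least 1/2. This gives NP = RP. ∎

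## 8. Scope

The lower bounds are worst-case statements. Corollary 4 rules out an output-polynomial latent-variable version of [8] that accepts edge-mark knowledge as input. It does not rule one out for PAGs without knowledge.

The classification in §1 allows arbitrary positive statements. If knowledge is restricted to edge marks, CONSISTENCY is polynomial with one negative statement and NP-complete with three. We leave the case of exactly two open. We also do not extend Theorem 2 to selection bias.
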